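# The least weight that detects total positivity in a partial flag variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig proved that the totally nonnegative part of $G/P$ is cut out by the nonnegativity of the canonical basis coordinates of $V(\lambda)$ when $\lambda$ is large enough, and he asked for the least such $\lambda$. We determine it for every $G$ and $P$, and show that no other finite system of linear inequalities does better. As a consequence, we extend to all Lie types the theorems of Bloch and Karp comparing Lusztig positivity with Plücker positivity. We also solve the analogous problem for every Schubert cell of symmetric Kac–Moody type.

## 1. Introduction

Let $G$ be a split, simply connected, simple real algebraic group with a pinning, and let $I$ be the set of nodes of its Dynkin diagram. Fix a nonempty subset $J\subseteq I$ and put $K=I\setminus J$. Let $P$ be the standard parabolic subgroup of Levi type $K$, let $w_K$ be the longest element of its Weyl group $W_K$, and let $X=G/P$. Lusztig [L2, L3] defined the totally positive part $X_{>0}=U^-_{>0}P/P$ and its closure $X_{\ge0}$. The latter has a cell decomposition, by Rietsch [R].

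A dominant weight $\lambda$ supported in $J$ gives a map $X\to\mathbb P(V(\lambda))$. If $G$ is simply laced, the *canonical coordinates* on $V(\lambda)$ are the coordinates in the canonical basis. Otherwise we use folding. Write $G=\hat G^\sigma$, where $\hat G$ has type $D_{n+1},A_{2n-1},E_6,D_4$ when $G$ has type $B_n,C_n,F_4,G_2$ respectively. The canonical coordinates on $V(\lambda)$ are then the restrictions of those on $\hat V(\hat\lambda)\supseteq V(\lambda)$, for all of the finitely many dominant weights $\hat\lambda$ that restrict to $\lambda$.

Let $\Lambda$ be a finite nonempty set of dominant weights supported in $J$. Let $X^\Lambda_{>0}$ be the set of $x\in X$ such that, for each $\lambda\in\Lambda$, the image of $x$ in $\mathbb P(V(\lambda))$ has a representative whose canonical coordinates are all positive. Define $X^\Lambda_{\ge0}$ in the same way, with nonnegative coordinates.

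### Previous results

- For simply laced $G$, Lusztig [L3, Theorem 3.4] proved that $X_{>0}=X^{\{\lambda\}}_{>0}$ and $X_{\ge0}=X^{\{\lambda\}}_{\ge0}$ for sufficiently large $\lambda$. He posed the problem of finding the minimal such $\lambda$; see [BK, §1.5]. For complete flags, the sum of the fundamental weights works [L2, 8.17].
- It was announced in [L3, §3.12] that no largeness assumption is needed. Chevalier [C], in a paper on a conjecture of Geiss, Leclerc and Schröer, observed that this fails in type $D_4$.
- In type $A$, with $\Lambda=\{\omega_j:j\in J\}$, Bloch and Karp [BK] proved that the two equalities hold exactly when $J$ is an interval. They also proved that this is exactly when the zero pattern of the Plücker coordinates determines the cell. They proposed the same questions for general $G/P$. Earlier special cases are surveyed in [BK, §1.4].
- Barkley, Boretsky, Eur and Gao [BBEG] settled the two equalities in types $B$ and $C$, taking the minors of isotropic subspaces as coordinates. Their method does not extend to type $D$.

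To my knowledge, the minimal weight was not known in general even in type $A$, and no classification was known in types $D,E,F,G$.

### New results

For $i\in I$ put
$$d_i=\sum_{j\in J}\langle\omega_i,w_K\alpha_j^\vee\rangle\,\omega_j .$$

**Theorem A.** *The following are equivalent.*

- (a) *For every $i\in I$ there is $\lambda\in\Lambda$ such that $\lambda-d_i$ is dominant.*
- (b) $X_{>0}=X^\Lambda_{>0}$.
- (c) $X_{\ge0}=X^\Lambda_{\ge0}$.
- (d) *Two points of $X_{\ge0}$ lie in the same cell whenever the same canonical coordinates of the $V(\lambda)$, $\lambda\in\Lambda$, vanish at both.*

*If (a) fails, then (b), (c) and (d) still fail when the canonical coordinates are replaced by arbitrary finite sets of linear forms on the $V(\lambda)$, $\lambda\in\Lambda$.*

The zero pattern is constant on each cell [RW]. So (d) says that the cell decomposition equals the decomposition by zero patterns.

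The case $\Lambda=\{\lambda\}$ solves Lusztig's problem. **A weight $\lambda$ works if and only if $\lambda-\lambda_{\min}$ is dominant, where**
$$\lambda_{\min}=\sum_{j\in J}m_j\omega_j,\qquad m_j=\text{the largest coefficient of }w_K\alpha_j^\vee\text{ in the simple coroots}.$$
In particular $m_j\le6$ always.

Outside type $A$, call a node *special* if it is the branch node or the long-root end of the multiple edge. For $J=\{j\}$ the formula gives the following values, in Bourbaki's numbering.

| Type | $m_j$ for $j=1,2,\dots$ |
|---|---|
| $A_n$ | $1$ |
| $B_n,C_n,D_n$ | $1$ at the special node, $2$ elsewhere |
| $E_6$ | $3,3,2,1,2,3$ |
| $E_7$ | $4,3,2,1,2,3,4$ |
| $E_8$ | $5,3,2,1,2,3,4,6$ |
| $F_4$ | $3,1,2,4$ |
| $G_2$ | $3,1$ |

In type $A$ we get $\lambda_{\min}=\sum_{j\in J}\omega_j$ for every $J$. This corrects a remark in §1.5 of the arXiv version of [BK], which says that this weight works only when $J$ is an interval. The theorems of [BK] are unaffected, because they concern $\Lambda=\{\omega_j:j\in J\}$.

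**Corollary 1.** *For $\Lambda=\{\omega_j:j\in J\}$, conditions (b), (c), (d) hold if and only if $J$ is connected and, outside type $A$, contains the special node.*

This contains Theorems 1.1 and 1.2 of [BK] and the type $C$ theorem of [BBEG]. In type $B$ our coordinates differ from those of [BBEG].

The *generalized Plücker coordinates* are the coefficients of the extremal weight vectors of the $V(\omega_j)$, $j\in J$.

**Corollary 2.** *Positivity of the generalized Plücker coordinates characterizes $X_{>0}$ if and only if $J=I$, or $G$ has type $A$ and $J$ is an interval.*

We deduce Theorem A from a statement about single Schubert cells, which holds beyond finite type. Let $W^K$ be the set of minimal representatives of $W/W_K$. For $w\in W^K$, let $C_w\subseteq X$ be the Schubert cell and $C_w^{>0}$ its totally positive part (see §2). Let $\operatorname{Inv}(w)$ be the set of positive roots $\gamma$ with $w\gamma<0$.

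**Theorem B.** *Let $G$ be a Kac–Moody group with symmetric Cartan matrix, and let $w\in W^K$. The following are equivalent, where "coordinates" means canonical coordinates of the $V(\lambda)$, $\lambda\in\Lambda$.*

- $(a_w)$ *For every $i\in I$ there is $\lambda\in\Lambda$ with $\langle\lambda-\omega_i,\gamma^\vee\rangle\ge0$ for all $\gamma\in\operatorname{Inv}(w)$.*
- $(b_w)$ *$C_w^{>0}$ is the subset of $C_w$ where all coordinates not identically zero on $C_w$ are positive, up to scaling in each $V(\lambda)$.*
- $(c_w)$ $C_w\cap X_{\ge0}=C_w\cap X^\Lambda_{\ge0}$.
- $(d_w)$ *Two points of $C_w\cap X_{\ge0}$ at which the same coordinates vanish lie in the same cell.*

**Corollary 3.** *Let $X$ be the affine Grassmannian of type $A_n,D_n,E_6,E_7$ or $E_8$. Then $X_{\ge0}=X_{\ge0}^{\{\ell\omega_0\}}$ if and only if the level $\ell$ is at least $1,2,3,4$ or $6$ respectively.*

### Method

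The starting point is the key idea of Chevalier [C]. To test positivity in $G/P$, he lifts to complete flags and replaces the usual test of [BZ, FZ] by the opposite cluster of [GLS1, GLS2], part of which descends to $G/P$.

We use this opposite cluster on each Schubert cell (§3), and determine exactly which $V(\lambda)$ it descends to. When it descends, all canonical coordinates of the lifted flag descend with it (§5). When it does not, an irreducible frozen variable defines a piece of the boundary that no linear form on $V(\lambda)$ can detect (§4). Chevalier's examples are instances of this obstruction.

## 2. Notation and quoted results

In §§2–4, $G$ is either of finite type or a split real minimal Kac–Moody group with symmetric Cartan matrix; see [Ku, BH]. Let $B=TU$ and $B^-=TU^-$ be the opposite Borel subgroups. Let $e_i,f_i$ be the Chevalley generators, $\mathfrak n$ the Lie algebra generated by the $e_i$, and $\mathcal U(\mathfrak n)$ its enveloping algebra. Put
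$$x_i(t)=\exp(te_i),\qquad y_i(t)=\exp(tf_i),\qquad \dot s_i=x_i(-1)y_i(1)x_i(-1).$$
Define $\dot w$ using a reduced word. For dominant $\mu$, let $v_\mu\in V(\mu)$ be the highest weight vector and put $v_{w\mu}=\dot wv_\mu$. Write $R^+$ for the positive real roots and $R_K$ for the real roots supported in $K$.

The space $X$ is the disjoint union of the Schubert cells $C_w=U\dot wP/P$, $w\in W^K$. For a reduced word $(i_1,\dots,i_m)$ of $w$, put
$$C_w^{>0}=\{y_{i_1}(t_1)\cdots y_{i_m}(t_m)P:\ t_1,\dots,t_m>0\}.$$
The set $X_{\ge0}$ is the closure of the union of the $C_w^{>0}$. In finite type, $X_{>0}=C_w^{>0}$ for $w=w_0w_K$.

**Lifting.** Let $x=z\dot wP\in C_w$ with $z\in U$. Since $w\in W^K$, the element $z$ is unique up to right multiplication by $U\cap\dot wU\dot w^{-1}$. Therefore
$$\tilde x=z\dot wB\in G/B\qquad\text{and}\qquad x[\mu]=zv_{w\mu}\in V(\mu)$$
are well defined. This holds for every dominant $\mu$, whether or not it is supported in $J$. The coefficient of $v_{w\mu}$ in $x[\mu]$ is $1$. If $\mu$ is supported in $J$, then $x[\mu]$ represents the image of $x$ in $\mathbb P(V(\mu))$.

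The cells of $X_{\ge0}$ are its intersections with the strata
$$\Pi_{v,w}=\{x\in C_w:\tilde x\in B^-\dot vB/B\},\qquad v\le w .$$

Fix $w$. Let $H(\mu)$ be the finite-dimensional space of functions $x\mapsto\xi(x[\mu])$ on $C_w$, where $\xi\in V(\mu)^*$. We identify such a function with the linear form $u\mapsto\xi(uv_{w\mu})$ on $\mathcal U(\mathfrak n)$. This is consistent as $\mu$ varies, because two matrix coefficients agree on $U$ exactly when they agree on $\mathcal U(\mathfrak n)$. Thus $H(\mu)$ is the space of linear forms that vanish on the annihilator of $v_{w\mu}$.

We quote three results, all for symmetric Cartan matrices. Let $\mathbf B$ and $\mathbf B(\mu)$ be the canonical bases of $\mathcal U(\mathfrak n)$ and $V(\mu)$.

**(Q1)** (Lusztig [L1, Theorem 22.1.7].) The matrices of $e_i$ and $f_i$ in $\mathbf B(\mu)$ have nonnegative entries.

**(Q2)** (Kashiwara [Ka, §8.2, especially Proposition 8.2.2].) For every $w\in W$, the map $b\mapsto bv_{w\mu}$ sends $\mathbf B$ into $\mathbf B(\mu)\cup\{0\}$, and it is injective outside the preimage of $0$.

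In particular $v_{w\mu}\in\mathbf B(\mu)$. Moreover, each canonical coordinate of $V(\mu)$, viewed in $H(\mu)$, is zero or belongs to the dual basis $\mathbf B^*$.

**(Q3)** (Joseph [J], Polo [P], Mathieu [M]; see also [FL].) The annihilator of $v_{w\mu}$ in $\mathcal U(\mathfrak n)$ is the left ideal generated by the powers of root vectors
$$e_{-w\gamma}^{\langle\mu,\gamma^\vee\rangle+1},\qquad\gamma\in\operatorname{Inv}(w),$$
together with the root spaces of all positive roots outside $-w\operatorname{Inv}(w)$.

## 3. A positivity test on a Schubert cell

Fix $w\in W^K$ and a reduced word $(i_1,\dots,i_m)$ for it. For $q\in\mathbb R^m$ put
$$g_a=x_{i_a}(q_a)\dot s_{i_a}\cdots x_{i_m}(q_m)\dot s_{i_m},\qquad g_{m+1}=1.$$
Then $g_1\in U\dot w$, and $q\mapsto x=g_1P$ identifies $\mathbb R^m$ with $C_w$. We have $x[\mu]=g_1v_\mu$.

Let $\Delta_i(g)$ and $\Delta_i'(g)$ be the coefficients of $v_{\omega_i}$ and $f_iv_{\omega_i}$ in $gv_{\omega_i}$. Define polynomials on $C_w$ by
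$$p_a=\Delta_{i_a}(g_a)\quad(1\le a\le m),\qquad \varphi_i=\Delta_i(g_1)\quad(i\in I).$$

Since $x_i(t)\dot s_i=\dot s_iy_i(-t)$ and the word is reduced, $g_1\in\dot s_{i_1}\cdots\dot s_{i_{a-1}}U^-g_a$. Left multiplication by $U^-$ preserves each $\Delta_i$. Hence
$$p_a(x)\text{ is the coefficient of }v_{s_{i_1}\cdots s_{i_{a-1}}\omega_{i_a}}\text{ in }x[\omega_{i_a}].\tag{1}$$
For $w=w_0$, these minors form the cluster attached to the module $T^\dagger_{\mathbf i}$ in [C].

Left multiplication by $x_j(t)\dot s_j$ preserves $\Delta_i$ when $j\ne i$. So $\varphi_i=p_a$ if $a$ is the first occurrence of $i$ in the word. For any $a$, with $i=i_a$, an $SL_2$ computation gives
$$p_a=q_a\Delta_i(g_{a+1})-\Delta_i'(g_{a+1}).\tag{2}$$
Here $\Delta_i(g_{a+1})=p_b$ if $b$ is the next occurrence of $i$, and $\Delta_i(g_{a+1})=1$ if there is none. Solving (2) successively for $q_m,\dots,q_1$ proves the following.

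**Lemma 1.** *Let $M$ be the set of positions that are not first occurrences of their letter. Then $(p_1,\dots,p_m)$ is a diffeomorphism from $\{x\in C_w:p_b(x)\neq0\ \forall b\in M\}$ onto $\{p\in\mathbb R^m:p_b\ne0\ \forall b\in M\}$.*

For $w=w_0$ in simply laced type, the next lemma is obtained in [C] from [FZ] and a sequence of mutations from [GLS2]. We give a direct proof in the generality we need.

**Lemma 2.** *We have $C_w^{>0}=\{x\in C_w:p_1(x),\dots,p_m(x)>0\}$. If $x=yP$, where $y=y_{i_1}(t_1)\cdots y_{i_m}(t_m)$ with all $t_a>0$, then $yv_\mu$ is a positive multiple of $x[\mu]$, and $x\in\Pi_{e,w}$.*

*Proof.* Let $Y_a$ be the set of products $y_{i_a}(t_a)\cdots y_{i_m}(t_m)$ with positive parameters. It is normalized by the identity component $T_{>0}$ of $T$. Put $B_{>0}=T_{>0}U$. For $y\in Y_a$, let $r_i(y)$ be the sum of its parameters $t_b$ with $i_b=i$. We first show that
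$$y\in Y_a,\quad1+c\,r_i(y)>0\quad\Longrightarrow\quad x_i(c)y\in Y_aB_{>0}.\tag{3}$$

Use descending induction on $a$. If $i_a\ne i$, then $x_i(c)$ commutes with the first factor of $y$. If $i_a=i$, then $d=1+ct_a>0$ and
$$x_i(c)y_i(t_a)=y_i(t_a/d)\,\alpha_i^\vee(d)\,x_i(c/d).$$
The induction continues because $1+(c/d)(r_i(y)-t_a)=(1+c\,r_i(y))/d>0$. This proves (3).

We now prove two claims by descending induction on $a$, writing $i=i_a$. Both are trivial for $a=m+1$, and for $a=1$ they give the lemma.

*Claim 1: if $p_a,\dots,p_m>0$, then $g_a\in Y_aB_{>0}$.* By induction, $g_{a+1}\in yB_{>0}$ with $y\in Y_{a+1}$. Then $\kappa=\Delta_i(g_{a+1})>0$ and $\Delta'_i(g_{a+1})=\kappa\,r_i(y)$. By (2), $q_a>r_i(y)\ge0$. The claim follows from (3) and the identity
$$x_i(q_a)\dot s_i=y_i(1/q_a)\,\alpha_i^\vee(q_a)\,x_i(-1/q_a).$$

*Claim 2: every $y\in Y_a$ lies in $g_aB_{>0}$ for some $q_a,\dots,q_m$ with $p_a,\dots,p_m>0$.* Write $y=y_i(t)y'$ with $y'\in Y_{a+1}$. Then
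$$y=x_i(1/t)\dot s_i\cdot x_i(t)\alpha_i^\vee(t)y'.$$
By (3), the second factor lies in $Y_{a+1}B_{>0}$. By induction it lies in $g_{a+1}B_{>0}$ for some $q_{a+1},\dots,q_m$ with $p_{a+1},\dots,p_m>0$. Put $q_a=1/t$. Then $g_a\in yB_{>0}$, so $p_a=\Delta_i(g_a)>0$. ∎

By Lemmas 1 and 2, $C_w^{>0}$ is a nonempty open subset of $C_w$.

## 4. The lower bound

Let $F\ne0$ be a polynomial on $C_w$ and let $\gamma\in\operatorname{Inv}(w)$. Put $\beta=-w\gamma$, and define $\deg_\gamma F$ as the maximum over $z\in U$ of the degree in $t$ of
$$F\bigl(z\exp(te_\beta)\dot wP\bigr).$$

This degree is additive on products. Indeed, any two elements of $U$ lie in the image of one finite product of root subgroups, and on the parameter space of such a product the leading coefficients are polynomials. So two nonzero leading coefficients have nonzero product.

**Lemma 3.**

1. *If $0\ne F\in H(\lambda)$, then $\deg_\gamma F\le\langle\lambda,\gamma^\vee\rangle$.*
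2. *$\deg_\gamma\varphi_i=\langle\omega_i,\gamma^\vee\rangle$.*
3. *If $i$ occurs in the word, then $\varphi_i$ is irreducible.*

*Proof.* By $\mathfrak{sl}_2$ theory, $e_\beta^kv_{w\mu}\ne0$ exactly when $k\le\langle\mu,\gamma^\vee\rangle$. This gives (1).

Every nonzero $\mathfrak n$-submodule of $V(\omega_i)$ contains $v_{\omega_i}$. So for $k=\langle\omega_i,\gamma^\vee\rangle$ there is $z\in U$ such that $ze_\beta^kv_{w\omega_i}$ has a nonzero coefficient on $v_{\omega_i}$. This gives (2).

For (3), $\varphi_i$ is nonconstant by Lemma 1. The degree in $t$ of $\varphi_i(x_j(t)x)$ is $0$ for $j\ne i$ and at most $1$ for $j=i$. These degrees are also additive on products. So in any factorization $\varphi_i=F_1F_2$, one factor is invariant under all the $x_j(t)$. That factor is killed by $\mathfrak n$, and hence is constant on the $U$-orbit $C_w$. ∎

**Lemma 4.** *Suppose that $i$ occurs in the word. Let $\mathcal F$ be a finite set of polynomials on $C_w$, none divisible by $\varphi_i$. Then there are points $x_+,x_0,x_-\in C_w$ such that each $F\in\mathcal F$ has the same nonzero sign at all three, and:*

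- *$x_+\in C_w^{>0}$;*
- *$x_0$ is in the closure of $C_w^{>0}$, but not in $\Pi_{e,w}$;*
- *$x_-$ is not in the closure of $C_w^{>0}$.*

*Proof.* Let $a$ be the first occurrence of $i$, so $\varphi_i=p_a$. By Lemma 1,
$$Z=\{x\in C_w:\ p_a(x)=0,\ p_b(x)>0\text{ for }b\ne a\}$$
is a nonempty manifold of dimension $m-1$. By Lemma 3(3), the product of the members of $\mathcal F$ is coprime to $\varphi_i$. Their common zero set therefore has dimension at most $m-2$. Choose $x_0\in Z$ outside it. Since $\varphi_i(x_0)=0$, we have $x_0\notin\Pi_{e,w}$.

Using Lemma 1, change $p_a$ to $\pm\varepsilon$ and keep the other $p_b$ fixed. For small $\varepsilon>0$, the resulting points $x_\pm$ have the required properties by Lemma 2. ∎

**Proposition 5.** *Suppose that $(a_w)$ fails. Then the conclusion of Lemma 4 holds for every finite set $\mathcal F$ of nonzero elements of $\bigcup_{\lambda\in\Lambda}H(\lambda)$.*

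*Proof.* Choose $i$ at which $(a_w)$ fails. For each $\lambda\in\Lambda$ there is $\gamma\in\operatorname{Inv}(w)$ with $\langle\omega_i,\gamma^\vee\rangle>\langle\lambda,\gamma^\vee\rangle\ge0$. In particular, $i$ occurs in the word. By Lemma 3 and the additivity of $\deg_\gamma$, no nonzero element of $H(\lambda)$ is divisible by $\varphi_i$. So Lemma 4 applies. ∎

## 5. Descent, and the proof of Theorem B

In this section the Cartan matrix is symmetric. We regard canonical coordinates as functions on $C_w$ through $x\mapsto x[\mu]$.

**Lemma 6.** *Suppose that $\langle\lambda-\omega_i,\gamma^\vee\rangle\ge0$ for all $\gamma\in\operatorname{Inv}(w)$. Then every canonical coordinate of $V(\omega_i)$ that is not identically zero on $C_w$ agrees on $C_w$ with a canonical coordinate of $V(\lambda)$.*

*Proof.* By (Q3), the annihilator of $v_{w\lambda}$ is contained in the annihilator of $v_{w\omega_i}$. Hence $H(\omega_i)\subseteq H(\lambda)$.

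By (Q2), the nonzero canonical coordinates in $H(\lambda)$ form a subset of $\mathbf B^*$, and this subset spans $H(\lambda)$. A nonzero canonical coordinate in $H(\omega_i)$ is an element of $\mathbf B^*$ lying in that span. By linear independence, it belongs to the subset. ∎

*Proof of Theorem B.* By (Q1), each canonical coordinate of $y_{i_1}(t_1)\cdots y_{i_m}(t_m)v_\lambda$ is a polynomial in $t$ with nonnegative coefficients. By Lemma 2 and the openness of $C_w^{>0}$, each coordinate is therefore either identically zero on $C_w$ or positive on $C_w^{>0}$. This holds for every $w\in W^K$, so taking closures gives $X_{\ge0}\subseteq X^\Lambda_{\ge0}$.

Assume $(a_w)$. By Lemma 6:

(∗) For each $i\in I$, every extremal coefficient of $x[\omega_i]$ that is not identically zero on $C_w$ is a canonical coordinate of $x[\lambda]$ for some $\lambda\in\Lambda$.

By (1), this applies to each $p_a$. So $(b_w)$ follows from Lemma 2 and the first paragraph.

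*Proof of $(c_w)$.* Let $x\in C_w\cap X^\Lambda_{\ge0}$. For each $a$, use (∗) to write $p_a$ as a canonical coordinate $\xi_a$ of $V(\lambda_a)$, with $\lambda_a\in\Lambda$. Since $p_a\ne0$, there is a word $(j_1,\dots,j_N)$ such that
$$\xi_a(e_{j_1}\cdots e_{j_N}v_{w\lambda_a})\ne0.$$
By (Q1) this number is positive.

Concatenate these words over all $a$, and let $z_\varepsilon$ be the corresponding product of elements $x_j(\varepsilon)$, with $\varepsilon>0$. The vector $x[\lambda_a]-v_{w\lambda_a}$ has nonnegative coordinates. Hence (Q1) gives
$$p_a(z_\varepsilon x)=\xi_a(z_\varepsilon\,x[\lambda_a])\ \ge\ \xi_a(z_\varepsilon v_{w\lambda_a})\ >\ 0.$$
By Lemma 2, $z_\varepsilon x\in C_w^{>0}$. Letting $\varepsilon\to0$ shows that $x$ is in the closure of $C_w^{>0}$, and so in $X_{\ge0}$.

*Proof of $(d_w)$.* If $x\in\Pi_{v,w}$, then $x[\omega_i]\in\mathbb R^\times U^-v_{v\omega_i}$. So $v\omega_i$ is the unique highest extremal weight occurring in $x[\omega_i]$. By (∗), it is determined by the zero pattern of the coordinates. The weights $v\omega_i$, $i\in I$, determine $v$.

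*The converses.* Every root in $\operatorname{Inv}(w)$ lies outside $R_K$. So $(a_w)$ holds for the single weight $N\sum_{j\in J}\omega_j$ when $N$ is large. The proof of $(c_w)$, applied to this weight, shows that $C_w\cap X_{\ge0}$ is the closure of $C_w^{>0}$ in $C_w$.

Now suppose that $(a_w)$ fails for $\Lambda$. Apply Proposition 5 to the finitely many coordinates that are not identically zero on $C_w$. The pair $x_+,x_-$ violates $(b_w)$ and $(c_w)$, and the pair $x_+,x_0$ violates $(d_w)$. ∎

## 6. Proof of Theorem A

Let $G$ be of finite type and put $w^K=w_0w_K$. Then $\operatorname{Inv}(w^K)=R^+\setminus R_K$, and this set contains $\operatorname{Inv}(w)$ for all $w\in W^K$.

**Lemma 7.** *Let $\lambda$ be dominant and supported in $J$. Then $\lambda-d_i$ is dominant if and only if $\langle\lambda-\omega_i,\gamma^\vee\rangle\ge0$ for all $\gamma\in R^+\setminus R_K$.*

*Proof.* The involution $w_K$ fixes $\lambda$ and permutes $R^+\setminus R_K$. So the second condition says that $\nu=\lambda-w_K\omega_i$ is nonnegative on the coroots of $R^+\setminus R_K$. We have
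$$\langle\nu,\alpha_j^\vee\rangle=\langle\lambda-d_i,\alpha_j^\vee\rangle\quad(j\in J),\qquad\langle\nu,\alpha_k^\vee\rangle=-\langle\omega_i,w_K\alpha_k^\vee\rangle\ge0\quad(k\in K).$$
Thus the second condition implies that $\lambda-d_i$ is dominant. Conversely, if $\lambda-d_i$ is dominant, then so is $\nu$. ∎

It follows that (a) is equivalent to $(a_{w^K})$, and that it implies $(a_w)$ for every $w\in W^K$.

**Necessity.** Suppose that (a) fails. Apply Proposition 5, with $w=w^K$, to the nonzero members of any given finite sets of linear forms on the $V(\lambda)$. Since $X_{>0}=C^{>0}_{w^K}$, the pair $x_+,x_-$ violates (b) and (c), and the pair $x_+,x_0$ violates (d). This argument covers all finite types and proves the last assertion of the theorem.

**Sufficiency in simply laced type.** Assume (a). Since $d_j=\omega_j$ for $j\in J$, the supports of the weights in $\Lambda$ cover $J$. If $x\in C_w$, then $w\lambda$ is the lowest weight occurring in $x[\lambda]$. So the zero pattern of $x$ determines $w\lambda$ for all $\lambda\in\Lambda$, and hence determines $w\in W^K$. In particular $X^\Lambda_{>0}\subseteq C_{w^K}$.

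No coordinate vanishes identically on $C_{w^K}$, because $\mathcal U(\mathfrak n)v_{w_0\lambda}=V(\lambda)$. Now (b), (c) and (d) follow from Theorem B.

**Sufficiency in the other types.** We use standard properties of folding. The elements of $I$ are the $\sigma$-orbits in $\hat I$, and
$$e_i=\sum_{k\in i}\hat e_k,\qquad f_i=\sum_{k\in i}\hat f_k,\qquad\alpha_i^\vee=\sum_{k\in i}\hat\alpha_k^\vee,\qquad s_i=\prod_{k\in i}\hat s_k .$$
Nodes in one orbit are not adjacent, and reduced words unfold to reduced words. We have $w_K=w_{\hat K}$, $W^K\subseteq\hat W^{\hat K}$ and $X\subseteq\hat X$. For $k\in i$, the weight $\hat\omega_k$ restricts to $\omega_i$.

For $k\in i$ and $j\in J$,
$$\sum_{l\in j}\langle\hat\omega_k,w_{\hat K}\hat\alpha_l^\vee\rangle=\langle\omega_i,w_K\alpha_j^\vee\rangle .$$
So $\hat d_k$ restricts to $d_i$. If $\lambda-d_i$ is dominant, then adding a dominant lift of it to $\hat d_k$ gives a dominant lift of $\lambda$. Hence the set $\hat\Lambda$ of all dominant lifts of members of $\Lambda$ satisfies (a) for $\hat X$. By the simply laced case,
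$$X^\Lambda_{>0}=X\cap\hat X^{\hat\Lambda}_{>0}=X\cap\hat X_{>0}.$$

Unfold a reduced word of $w^K$. The resulting parametrization of $\hat X_{>0}$ by positive numbers is bijective, by [L2, 2.7] and the uniqueness of the lift in §2. The automorphism $\sigma$ permutes the parameters transitively within each block coming from one letter. Points of $X$ are fixed by $\sigma$, so their parameters are constant on blocks. Thus $X\cap\hat X_{>0}=X_{>0}$, which proves (b).

For (c) we use the flow from [GKL]. Put $\tau=\sum_{i\in I}(e_i+f_i)$. By (Q1), its matrix in the canonical basis of $\hat V(\hat\lambda)$ is nonnegative. This matrix is irreducible, because a coordinate subspace stable under $\tau$ is stable under every $\hat e_k$ and $\hat f_k$. So for $t>0$ the element $\exp(t\tau)\in G$ has a strictly positive matrix, and it maps $X^\Lambda_{\ge0}$ into $X^\Lambda_{>0}=X_{>0}$. Letting $t\to0$ gives $X^\Lambda_{\ge0}\subseteq X_{\ge0}$. The reverse inclusion follows from (b) by taking closures.

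Finally, $X_{\ge0}\subseteq\hat X_{\ge0}$ and $\Pi_{v,w}\subseteq\hat\Pi_{v,w}$. So (d) for $\hat X$ implies (d) for $X$. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 1.** For $i\in J$ we have $d_i=\omega_i$, so only $i\in K$ matters in (a). Let $L$ be a connected component of $K$, and let $i\in L$. The coefficient of $\omega_j$ in $d_i$ is the coefficient of $\alpha_i^\vee$ in $w_L\alpha_j^\vee$. This coroot is the unique $L$-dominant element of $W_L\alpha_j^\vee$.

If $j$ is not adjacent to $L$, the coefficient is zero. If $j$ is adjacent to $L$, it is positive for every $i\in L$. Otherwise some node of $L$ would be outside the support of $w_L\alpha_j^\vee$ but adjacent to it, contradicting dominance.

Hence (a) holds exactly when each component $L$ is adjacent to a single $j\in J$ and
$$w_L\alpha_j^\vee=\eta,\qquad\text{where }\ \eta=\alpha_j^\vee+\sum_{k\in L}\alpha_k^\vee.\tag{4}$$
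The diagram is a tree, so the first requirement says that $J$ is connected. Assume this. For $k\in L$ we have
$$\langle\alpha_k,\eta\rangle=2-\sum_{l\ne k}|\langle\alpha_k,\alpha_l^\vee\rangle|.\tag{5}$$

Suppose that $L$ contains no special node. Then $L$ is a path attached to $j$ at one end, and $\langle\alpha_k,\alpha_l^\vee\rangle=-1$ for every $k\in L$ and every neighbour $l$ of $k$. Successive reflections along the path take $\alpha_j^\vee$ to $\eta$, which is $L$-dominant by (5). So (4) holds.

Suppose instead that $L$ contains the special node $k$ and that (4) holds. By (5) and dominance, $k$ is a leaf at the end of a double edge, so $G$ has type $C_n$ (including $B_2=C_2$). Then (5) vanishes at every node of $L$, so $W_L$ fixes $\eta$. This contradicts (4). ∎

**Proof of Corollary 2.** The generalized Plücker coordinates are canonical coordinates, so they are positive on $X_{>0}$. Any point at which they are all nonzero lies in $C_{w^K}$. If $J=I$, they include all the $p_a$, and Lemma 2 applies. In type $A$ the fundamental representations are minuscule, so the assertion follows from Corollary 1.

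It remains to show that if $K\ne\emptyset$ and these coordinates characterize $X_{>0}$, then $G$ has type $A$. By the last assertion of Theorem A, $J$ satisfies the condition of Corollary 1. Number a component of $K$ as $1,\dots,n$, starting from its free end, and let $j=n+1$ be the adjacent node of $J$. With the convention $\omega_0=0$,
$$\alpha_k=2\omega_k-\omega_{k-1}-\omega_{k+1}\quad(1\le k\le n),\qquad w_K\omega_1=\omega_j-\omega_n,\qquad w_K\omega_n=\omega_j-\omega_1.\tag{6}$$
Also $d_1=\omega_j$.

Take $w=w^K$. By Lemma 4, $\varphi_1$ divides some generalized Plücker coordinate $F$. By Lemmas 3 and 7, $F$ comes from $V(\omega_j)$. Say it is the coefficient of $v_\mu$, with $\mu\in W\omega_j$.

For $\gamma=w_K\alpha_l$ with $l\in J$, Lemma 3 gives $\deg_\gamma(F/\varphi_1)=0$. The corresponding roots $-w\gamma=-w_0\alpha_l$ are simple, and the remaining simple root subgroups fix $\dot wP$. So $z\mapsto(F/\varphi_1)(z\dot wP)$ is right invariant under all simple root subgroups, and is therefore constant.

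Comparing the weights of $F$ and $\varphi_1$ gives $\mu-w_0\omega_j=\omega_1-w_0w_K\omega_1$. By (6),
$$\mu=\omega_1+w_0\omega_n,\qquad\omega_j=\omega_1+w_K\omega_n.$$
These two weights have the same length. Normalize the invariant form by $(\alpha_1,\alpha_1)=2$. Pairing the first relation in (6) with $\omega_1$ gives $(\omega_1,\omega_{k+1}-\omega_k)=(\omega_1,\omega_1)-1$ for $1\le k\le n$. Therefore
$$0>(\omega_1,w_0\omega_n)=(\omega_1,w_K\omega_n)=(\omega_1,\omega_j-\omega_1)=n\bigl((\omega_1,\omega_1)-1\bigr).$$
So $(\omega_1,\omega_1)<1$. This number is a diagonal entry of the inverse Cartan matrix, and outside type $A$ all such entries are at least $1$. ∎

**Proof of Corollary 3.** Here $J=\{0\}$. Let $\delta=\sum a_i\alpha_i$ be the null root, and let $\alpha$ range over the positive roots of $R_K$.

For $w\in W^K$ and $n\ge0$ we have $w(\alpha+n\delta)=w\alpha+n\delta>0$. So every inversion of $w$ has the form $n\delta-\alpha$ with $n\ge1$. Conversely, the translation acting by $\alpha\mapsto\alpha+2N\operatorname{ht}(\alpha)\delta$ lies in $W^K$, and it inverts any given $n\delta-\alpha$ once $N$ is large.

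By Theorem B, equality holds if and only if $\ell n\ge na_i-\langle\omega_i,\alpha^\vee\rangle$ for all $i$, all $\alpha$ and all $n\ge1$. This is equivalent to $\ell\ge\max_ia_i$, which gives the stated values. ∎
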